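# The transmission coefficient distribution of sparse random media without the isotropy assumption

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the limiting distribution of the transmission coefficients of a 2D periodic slab containing $N$ randomly placed, nonabsorbing point scatterers of arbitrary strength, when the number $M$ of modes grows and $N/M\to c$. We start from the multiple-scattering equations, including evanescent modes, and make no isotropy or weak-scattering assumption. We prove that the empirical distribution converges almost surely to a law given by the unique solution of a nonlinear transport problem. This law differs from the isotropic law of Jin, Nadakuditi and Michielssen at every depth: its mean is strictly larger, by a factor of at most $\pi^2/8$, and this factor is attained in the deep limit. Asymptotically perfect transmission occurs for every $c$. For $c<1$ the law has an atom at $\tau=1$, and for $c>1$ it has a density with an inverse square root singularity there. In deep media we obtain the bimodal law, with explicit error bounds that do not depend on the scatterers.

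## 1. Introduction

A thick layer of paint or paper sends most of an incident plane wave back. Dorokhov [2] and Mello, Pereyra and Kumar [3] predicted that such a layer nevertheless admits wavefronts that cross it almost without loss, and wavefront-shaping experiments [5] support this. The quantitative form of the prediction is the bimodal (DMPK) density, proportional to $1/(\tau\sqrt{1-\tau})$. Its usual derivation assumes that each thin slice of the medium mixes the modes isotropically [4].

Jin, Nadakuditi and Michielssen [1] considered a slab of $N$ point-like scatterers with $M$ modes and $N/M\to c$. They replaced the singular vectors of each scatterer's transfer matrix by isotropic ones, and solved the resulting model by free probability. They conjectured that this model approximates the physical medium well. They left open a rigorous treatment of the conjecture with an error estimate, the large $c$ asymptotics, and the existence of a density at $\tau=1$ for all $c$.

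The closest later work is the radiant field theory of Gaspard and Goetschy [7], which builds on Nazarov's method [6]. For a weak Gaussian potential they use replicas and a semiclassical approximation to obtain a matrix transport equation of Eilenberger type [12]. They also stress that isotropy fails for thin slices. Resonant point scatterers were studied numerically in [8], where the lack of a theory for thin samples is noted. Rigorous work treats weak disorder sent to zero at a fixed number of channels [9], ensembles derived from the DMPK equation [9, 10], or the time-dependent Boltzmann limit [11]. None of these results gives the transmission law of the medium in [1].

In this paper we solve the point-scatterer problem itself. Let $B_2$ be the mean squared scattering strength, as in [1]. We prove the following.

1. The distribution has an almost sure limit $\nu$, determined by a transport problem in which scattering at each point is summed to all orders (Theorem 1).
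2. The mean of $\nu$ lies in $\big(1/(1+cB_2),\ 1/(1+8cB_2/\pi^2)\big]$. The excluded endpoint is the prediction of [1] (Theorem 2).
3. The largest transmission coefficient tends to $1$ for every $c$, and the behavior of $\nu$ at $\tau=1$ changes at $c=1$ (Theorem 3).
4. The bimodal law holds for deep media, with an amplitude $\pi^2/8$ times the isotropic one (Theorem 4).

The proof has three main steps. Curvature of the dispersion circle eliminates crossing diagrams. Analytic continuation in an artificial absorption then reaches any depth. Finally, a deterministic inequality removes the absorption.

Several ingredients come from earlier work. The doubling of the wave equation is from [6, 7]. Riccati variables [13] and $T$-matrix self-energies [14] are standard in superconductivity. Counting flows on graphs is used for Vandermonde matrices in [15], and free probability is applied heuristically to Green's matrices in [16]. Handling inverses up to small rank is in the spirit of [17], and contraction in a hyperbolic metric is in the spirit of [18].

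Section 2 describes the setup and Section 3 collects properties of the scattering matrix. Section 4 introduces the transport problem, Section 5 proves convergence, and Section 6 analyzes the limit. Three computations are deferred to the appendices.

## 2. Setup

The slab occupies $0\le y\le L$ and has period $D$ in $x$. The time dependence is $e^{-i\omega t}$, and $k=2\pi/\lambda$. For $n\in\mathbb Z$ put $\xi_n=n\lambda/D$ and $\mu_n=\sqrt{1-\xi_n^2}$, taken positive imaginary when $|\xi_n|>1$. There are $M\sim kD/\pi$ indices with $|\xi_n|<1$. Each gives two propagating modes, with directions $d=\pm$.

Scatterer $j$ sits at $(x_j,y_j)$. It is described by a real number $a_j$, the cotangent of its $s$-wave phase shift. Let

$$
\Gamma(x,y)=\sum_{p\in\mathbb Z}H_0^{(1)}\big(k|(x-pD,y)|\big)=\frac2{kD}\sum_{n\in\mathbb Z}\frac{e^{ik(\xi_nx+\mu_n|y|)}}{\mu_n},
\qquad \gamma_D=2\sum_{p\ge1}H_0^{(1)}(pkD). \tag{1}
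$$

Define the $N\times N$ matrix $K$ and the $N\times2M$ matrix $V$ by

$$
K_{jj}=1+ia_j+\gamma_D,\qquad K_{jl}=\Gamma(x_j-x_l,y_j-y_l)\ \ (j\ne l),\qquad
V_{j,dn}=\frac{e^{ik(\xi_nx_j+d\mu_ny_j)}}{\sqrt{kD\mu_n}} .
$$

For incoming amplitudes $\underline a$, the Foldy–Lax equations [19] read $Kf=V\underline a$. The outgoing amplitudes are $\underline a-2V^*f$. The scattering matrix is therefore

$$
S=1-2V^*K^{-1}V. \tag{2}
$$

Its $(+,+)$ block $t$ is the transmission matrix. We consider a sequence of slabs, indexed by $M$, under two assumptions.

**(A1)** The variables $x_j,y_j,a_j$, $1\le j\le N$, are all independent. Each $x_j$ is uniform on $[0,D)$. Each $a_j$ has the law of a fixed real random variable $a$. The laws of the $y_j$ average to the uniform law on $[0,L]$.

**(A2)** $N/M\to c\in(0,\infty)$, $\ L/\lambda\to\infty$ at any rate, and $(D/\lambda)\operatorname{dist}(D/\lambda,\mathbb Z)\to\infty$.

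Assumption (A1) covers the medium of [1] with point scatterers, where $y_j$ is uniform on the $j$-th layer. It also covers independent uniform positions. The last condition in (A2) only excludes a shrinking neighborhood of the mode cutoffs.

### 2.1 The transmission coefficient distribution

The transmission coefficients $\tau_1,\dots,\tau_M$ are the eigenvalues of $t^*t$. Let $\nu_M$ be their empirical distribution. A probability measure $\nu$ on $[0,1]$ is determined by its transform

$$
F_\nu(\psi)=\int\frac{\tau\sin\psi\cos\psi}{1-\tau\sin^2\psi}\,d\nu(\tau),\qquad 0<\psi<\pi/2, \tag{3}
$$

because expanding in $\sin^2\psi$ gives its moments.

Appendix A shows that $\gamma_D\to0$. Hence the nonzero singular value of the reflection matrix of a single scatterer tends to $\alpha=(1+a^2)^{-1/2}$. This is the scattering strength of [1]. We put

$$
B_2=\mathbb E\,\alpha^2,\qquad b=4cB_2/\pi .
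$$

The number $b$ is the slab thickness in mean free paths. The isotropic model of [1] has mean transmission $1/(1+cB_2)$.

## 3. Background: properties of the scattering matrix

Write $\operatorname{Re}A=(A+A^*)/2$, and let $\|\cdot\|_F$ be the Frobenius norm. Eq. (1) and Poisson summation give $\operatorname{Re}K=VV^*$. It follows that $\ker K=\ker K^*\subset\ker V^*$. So the Foldy–Lax equations are always solvable, and the output does not depend on the solution chosen. If $K$ is singular, we read $K^{-1}$ as the inverse on $(\ker K)^\perp$, extended by zero. In all cases $S$ is unitary.

Deleting scatterer $j$ does not change the output for inputs with $f_j=0$, so it changes $S$ by rank at most one. Consequently,

$$
\text{adding or deleting one scatterer changes the distribution function of $\nu_M$ by at most } 1/M. \tag{4}
$$

We will also use the following inequality, obtained by splitting the space along $\ker A_1$:

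$$
A=A_1+A_2\quad\Longrightarrow\quad\|A\|_F^2\le\|A\|^2\operatorname{rank}A_1+\|A_2\|_F^2. \tag{5}
$$

### 3.1 Absorption and grazing modes

For $\eta>0$ let $R=(K+\eta)^{-1}$ and $S_\eta=1-2V^*RV$. We have

$$
\operatorname{Re}R=R^*(VV^*+\eta)R=R(VV^*+\eta)R^*. \tag{6}
$$

Hence $\|R\|\le1/\eta$, $\ \|S_\eta\|\le1$, and $\|RV\|,\|V^*R\|\le\eta^{-1/2}$.

**Lemma 1.** *For every configuration, $\|S-S_\eta\|_F^2\le20\,\eta\operatorname{Re}\operatorname{tr}R$.*

*Proof.* Put $T=\operatorname{Re}\operatorname{tr}R$. By (6), $T=\eta\|R\|_F^2+\|RV\|_F^2$. Let $\Pi$ be the spectral projection of $KK^*$ on $[0,\eta^2]$. Then $R$ has at least $\operatorname{rank}\Pi$ singular values that are at least $1/(2\eta)$. So $\operatorname{rank}\Pi\le4\eta^2\|R\|_F^2\le4\eta T$.

Since $(K^{-1})^*VV^*K^{-1}=\operatorname{Re}K^{-1}$, we have $\|V^*K^{-1}(1-\Pi)\|^2\le1/\eta$. Now

$$
S-S_\eta=-2\eta V^*K^{-1}\Pi RV-2\eta V^*K^{-1}(1-\Pi)RV .
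$$

The first term has rank at most $4\eta T$. The second has squared Frobenius norm at most $4\eta T$. Apply (5) with $\|S-S_\eta\|\le2$. ∎

Thus the effect of absorption is controlled by one resolvent trace. No estimate of the smallest singular value of $K$ is needed.

Next fix $0<\varepsilon<1/2$. Obtain $V_\varepsilon$ from $V$ by setting the columns with $\mu_n\le\varepsilon$ to zero, and define

$$
(K_\varepsilon)_{jl}=ia_j\delta_{jl}+\sum_{d,n}(V_\varepsilon)_{j,dn}\overline{(V_\varepsilon)_{l,dn}}\,\big(1+d\operatorname{sgn}(y_j-y_l)\big).
$$

This keeps only the terms of (1) with real $\mu_n>\varepsilon$, and $\operatorname{Re}K_\varepsilon=V_\varepsilon V_\varepsilon^*$. Define $R_\varepsilon$ and $S_{\eta,\varepsilon}$ from $K_\varepsilon$ and $V_\varepsilon$ as above. Appendix A proves the following.

**Lemma 2.** $\displaystyle\limsup_{M\to\infty}M^{-1}\mathbb E\big(\|R-R_\varepsilon\|_F^2+\|S_\eta-S_{\eta,\varepsilon}\|_F^2\big)\le C_\eta\,\varepsilon .$

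### 3.2 A generating function

Let $w=\tan(\psi/2)=\tanh(\beta/2)$, and let $Z=\pm1$ on the modes of direction $\pm$. For a contraction $S$ put

$$
\Phi(S)=\frac1M\,\partial_\beta\log\Big[\cosh^{4M}(\beta/2)\,\det(1-w^2ZS^*ZS)\Big].
$$

Expanding in powers of $w$ shows that

$$
|\Phi(S)|\le C_\psi,\qquad|\Phi(S)-\Phi(S')|\le C_\psi M^{-1/2}\|S-S'\|_F. \tag{7}
$$

Suppose $S$ is unitary, and put $U=ZS^*ZS$. Then $ZUZ=U^{-1}$, and $U+U^{-1}$ has the eigenvalues $4\tau_i-2$, each twice. The bracket above therefore equals $\prod_i(1-\tau_i\sin^2\psi)/\cos^2\psi$. Since $\partial_\beta=\cos\psi\,\partial_\psi$, we get

$$
\Phi(S)=2\sin\psi-2\cos\psi\,F_{\nu_M}(\psi). \tag{8}
$$

Let $\sigma_1,\sigma_3$ be Pauli matrices, and put $s_j=y_j/L$. Define

$$
E_d=e^{-d\beta\sigma_1},\qquad G^0_d(s,s')=E_d+d\operatorname{sgn}(s-s')\,\sigma_3 .
$$

Let $\mathbf K=\mathbf A+\mathbf X$ be the matrix with $2\times2$ blocks

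$$
\mathbf A_{jl}=(\eta+ia_j\sigma_3)\delta_{jl},\qquad
\mathbf X_{jl}=\sum_{d,n}(V_\varepsilon)_{j,dn}\overline{(V_\varepsilon)_{l,dn}}\;G^0_d(s_j,s_l). \tag{9}
$$

Since $E_d>0$, we have $\operatorname{Re}\mathbf K\ge\eta$. At $\beta=0$ the matrix $\mathbf K$ is $\operatorname{diag}(K_\varepsilon+\eta,K_\varepsilon^*+\eta)$.

Let $\mathbf E$ act as $E_d$ on the modes of direction $d$, and put $\mathbf S=\operatorname{diag}(S_{\eta,\varepsilon},S_{\eta,\varepsilon}^*)$. Sylvester's determinant identity gives

$$
\frac{\det\mathbf K}{\det\mathbf K|_{\beta=0}}=\det\Big(1+\tfrac12(\mathbf E-1)(1-\mathbf S)\Big)=\cosh^{4M}(\beta/2)\,\det\big(1+w(Z\otimes\sigma_1)\mathbf S\big).
$$

The right side is the bracket in the definition of $\Phi$. Hence

$$
\Phi(S_{\eta,\varepsilon})=M^{-1}\operatorname{tr}\big(\partial_\beta\mathbf X\;\mathbf K^{-1}\big). \tag{10}
$$

For complex $\eta$ with $\operatorname{Re}\eta>0$, the same calculation holds with two contractions on the diagonal of $\mathbf S$. So the right side of (10) is holomorphic in $\eta$ and bounded by $C_\psi$.

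## 4. A transport problem for point-like scatterers

Define the angular averages

$$
\langle h\rangle=\frac2\pi\int_0^1\frac{h(\mu)\,d\mu}{\sqrt{1-\mu^2}},\qquad\langle h\rangle_\varepsilon=\langle h\,1_{\mu>\varepsilon}\rangle .
$$

Then $\langle1\rangle=1$, $\langle\mu\rangle=2/\pi$ and $\langle\mu^2\rangle=1/2$. With $\mu=\sqrt{1-\xi^2}$ we also have $\int_0^1h\,d\xi=\frac\pi2\langle\mu h\rangle$.

Let $\mathcal X$ be the set of continuous functions $\Delta:[0,1]\to\mathbb C$ with positive real part. Given $\Delta\in\mathcal X$ and $\psi\in[0,\pi/2]$, put

$$
W(s)=\frac{4c}\pi\,\mathbb E\,\frac{\Delta(s)}{a^2+|\Delta(s)|^2}. \tag{11}
$$

For each $\mu\in(0,1]$, define real angles $u(s,\mu)$ and $v(s,\mu)$ by

$$
\mu u'=\operatorname{Im}(We^{-iu}),\quad u(0)=-\psi;\qquad\quad-\mu v'=\operatorname{Im}(We^{-iv}),\quad v(1)=\psi. \tag{12}
$$

Primes denote $\partial_s$. Set

$$
\varphi=\frac{u+v}2,\qquad\chi=\frac{v-u}2,\qquad Q=\frac{e^{i\varphi}}{\cos\chi},\qquad J=\tan\chi,\qquad\mathcal T(\Delta)=\eta+\langle Q\rangle_\varepsilon .
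$$

The **transport problem** is the fixed-point equation

$$
\Delta=\langle Q\rangle. \tag{13}
$$

Its regularized form is $\Delta=\mathcal T(\Delta)$. Replacing $a^2+|\Delta|^2$ by $a^2+1$ in (11) would give $W=b\Delta$, which is the weak-scattering equation of [7] in angular variables.

Write $\Delta=\rho e^{i\vartheta}$ and $W=ge^{i\vartheta}$. Adding and subtracting the two equations in (12) gives

$$
\mu\varphi'=g\sin\chi\cos(\varphi-\vartheta),\qquad\mu J'=\operatorname{Im}(Q\overline W)=g\,\frac{\sin(\varphi-\vartheta)}{\cos\chi},\qquad\mu Q'=iWJ. \tag{14}
$$

Using subscripts $0$ and $1$ for the two faces of the slab, the boundary conditions become

$$
Q_0=e^{-i\psi}(1+iJ_0),\qquad Q_1=e^{i\psi}(1-iJ_1). \tag{15}
$$

Appendix B proves the following facts, for $\eta\ge0$ and $0\le\varepsilon<1/2$.

**Lemma 3.**

*(a) The map $\mathcal T$ sends $\mathcal X$ to $\mathcal X$. If $\Delta$ takes values in a fixed compact subset of the right half-plane, then $Q$ and $J$ are bounded uniformly in $s$, $\mu$ and $\psi$, and the functions $\mathcal T(\Delta)$ are equicontinuous. The functions $\mathcal T(\Delta)$, $\langle\mu Q\rangle_\varepsilon$ and $\langle\mu J\rangle_\varepsilon$ are real analytic in $(\Delta,\eta,\psi)$, and extend analytically across $\psi=\pi/2$.*

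*(b) Let $\psi<\pi/2$, and let a dot denote a variation caused by varying $\Delta$. Then*
$$\sup_s\frac{|\dot{\mathcal T}|}{\operatorname{Re}\mathcal T}\le\theta\,\sup_s\frac{|\dot\Delta|}{\operatorname{Re}\Delta},$$
*with $\theta<1$ uniformly on compact subsets of $\mathcal X$.*

*(c) Let $\psi=\pi/2$ and $\eta=\varepsilon=0$. At any fixed point with $\langle\mu J\rangle>0$ on $[0,1]$, the operator $1-D\mathcal T$ is invertible.*

**Proposition 4.** *For $\psi<\pi/2$, the map $\mathcal T$ has exactly one fixed point in $\mathcal X$. Its argument $\vartheta$ is nondecreasing, and*

$$
-\psi\le u\le\vartheta\le v\le\psi. \tag{16}
$$

*The fixed point is real analytic in $\eta$, and is continuous in $(\eta,\varepsilon)$, including at $(0,0)$.*

*Proof.* Consider the set of $\Delta$ such that $\vartheta$ is nondecreasing with values in $[-\psi,\psi]$ and

$$
\langle1\rangle_\varepsilon\cos\psi\le\rho\le\eta+\sec\psi .
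$$

This set is closed, and it is convex in the variable $\log\Delta$.

For such $\Delta$, the equation $\mu u'=g\sin(\vartheta-u)$ preserves the interval $[-\psi,\vartheta(s_0)]$ for $s\le s_0$. The same reasoning applies to $v$, so (16) holds. Thus $J\ge0$ and $|\varphi-\vartheta|\le\chi\le\psi$. It follows that $\mathcal T(\Delta)$ obeys the same bounds on modulus and argument as $\Delta$. For $\varepsilon>0$, Eq. (14) gives

$$
(\arg\mathcal T)'=\langle J/\mu\rangle_\varepsilon\,\frac{\operatorname{Re}(W\overline{\mathcal T})}{|\mathcal T|^2}\ge0 .
$$

Monotonicity for $\varepsilon=0$ follows by taking a limit. So the set is invariant, and its image is precompact by Lemma 3(a). Schauder's theorem gives a fixed point.

To prove uniqueness, join two fixed points, at each $s$, by a geodesic of the hyperbolic metric $|d\Delta|/\operatorname{Re}\Delta$. Lemma 3(b) shows that their maximal distance is at most $\theta$ times itself. So they coincide.

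Lemma 3(b) also makes $1-D\mathcal T$ invertible, and the analytic implicit function theorem gives analyticity. Continuity follows from compactness and uniqueness. ∎

For the solution of (13), Eq. (14) gives $\langle\mu J\rangle'=\operatorname{Im}(\Delta\overline W)=0$. We write

$$
I(\psi)=\langle\mu J\rangle
$$

for this conserved current.

## 5. Characterizing the limiting distribution

**Theorem 1.** *Under (A1) and (A2), $\nu_M$ converges weakly, almost surely, to a nonrandom probability measure $\nu$. It depends only on $c$ and on the law of $\alpha$, and is determined by*

$$
F_\nu(\psi)=\frac\pi2\,I(\psi),\qquad0<\psi<\pi/2. \tag{17}
$$

We first compute moments. A *cactus* is a connected multigraph in which every edge lies on exactly one cycle. Loops count as cycles.

**Lemma 5.** *Let $\mathbf X_1,\dots,\mathbf X_p$ have the form of $\mathbf X$ in (9), with any kernels $C_d+C_d'\operatorname{sgn}(s-s')$. Let $\mathbf A_1,\dots,\mathbf A_p$ be block diagonal, with $j$-th block a bounded function of $a_j$. Then*

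$$M^{-1}\,\mathbb E\operatorname{tr}(\mathbf A_1\mathbf X_1\cdots\mathbf A_p\mathbf X_p)$$

*converges to a sum over the closed walks of length $p$ whose steps form a cactus. The term of a walk is the trace of the ordered product of its $2\times2$ factors, integrated with*

- *$c\int_0^1ds\;\mathbb E_a$ at each vertex;*
- *$\sum_d\int_0^1d\xi\;1_{\mu>\varepsilon}\,(\pi\mu)^{-l}$ on each cycle of length $l$, all of whose edges carry the same $(d,\xi)$.*

*Proof.* Expand the trace, and group the terms according to which scatterer indices coincide. Each group is a closed walk. It defines a connected directed multigraph with $p$ edges and, say, $r$ vertices. Edge $e$ carries a mode $(d_e,n_e)$.

Let $\mathcal C$ be the space of circulations, that is, real edge functions with zero net flow at every vertex. It has dimension $p-r+1$ and contains the constant function $1$.

Averaging over the $x_j$ forces $(n_e)\in\mathcal C$. This leaves $O(M^{p-r+1})$ choices of modes, each of weight $O(M^{-p})$, and at most $N^r$ choices of scatterers. After division by $M$ the contribution is $O(1)$. We may therefore drop the requirement that the scatterers be distinct, at a cost $O(1/N)$. By (A1), the scaled depths of the vertices then become independent and uniform on $[0,1]$. The remaining average is

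$$
\int_{[0,1]^r}h(s)\,e^{ikL\,\omega\cdot s}\,ds .
$$

Here $h$ is bounded and does not depend on $(n_e)$. The vector $\omega$ lists the net flows of $(d_e\sqrt{1-\xi_e^2})_e$ at the vertices.

Fix the signs $d_e$. Then $\omega$ is real analytic on the convex set $\{\xi\in\mathcal C:|\xi_e|<1\}$. Suppose it is not identically zero. Then the limiting fraction of lattice points with $|\omega|\le\delta$ tends to zero as $\delta\to0$. At all other lattice points the integral tends to zero uniformly, by the Riemann–Lebesgue lemma and $kL\to\infty$. So this term vanishes in the limit.

Now suppose $\omega\equiv0$. Call two edges equivalent if every circulation takes the same value on both. Choose $\xi\in\mathcal C$ with positive entries that differ on different classes. For small $x$, the edge function $d_e\sqrt{1-x\xi_e^2}$ is a circulation. Taylor expansion in $x$ shows that $(d_e\xi_e^{2m})_e\in\mathcal C$ for all $m\ge0$. Inverting a Vandermonde matrix gives $d\,1_Y\in\mathcal C$ for every class $Y$.

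Circulations are constant on $Y$. So $d$ is constant on $Y$, and $1_Y\in\mathcal C$. Hence $Y$ contains a directed cycle. The indicator of that cycle is a circulation, so the cycle is all of $Y$. Any cycle of the graph supports a circulation, so it contains a class and therefore equals it. The graph is thus a cactus, with $d$ constant on each cycle.

Conversely, in that case $\omega\equiv0$, and each cycle carries one free index $n$. The resulting Riemann sums converge to the stated integrals, since $kD\sim\pi M$. ∎

Cactus walks correspond to noncrossing partitions, so there are at most $4^p$ of them. The limits in Lemma 5 therefore grow at most exponentially in $p$.

**Proposition 6.** *Fix $\psi\in[0,\pi/2)$, $\eta>0$ and $\varepsilon\in(0,1/2)$. Let $Q$ correspond to the fixed point of $\mathcal T$. Then*

$$
\mathbb E\,\Phi(S_{\eta,\varepsilon})\to\frac\pi2\big\langle\mu\operatorname{Im}(Q_1-Q_0)\big\rangle_\varepsilon,
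\qquad
\frac1N\,\mathbb E\operatorname{tr}R_\varepsilon\to\mathbb E\,\frac1{\eta+\langle1\rangle_\varepsilon+ia}. \tag{18}
$$

*Proof.* Insert the expansion

$$
\mathbf K^{-1}=\sum_{n<p}(-\mathbf A^{-1}\mathbf X)^n\mathbf A^{-1}+(-\mathbf A^{-1}\mathbf X)^p\,\mathbf K^{-1}
$$

into (10), and into $\operatorname{tr}R_\varepsilon$ at $\beta=0$. Both $\mathbf A^{-1}$ and $\mathbf K^{-1}$ have norm at most $1/\eta$. By Cauchy–Schwarz and Lemma 5, the remainder contributes at most $C(C/\eta)^p$ as $M\to\infty$. So for large $\eta$ the limits exist and are absolutely convergent sums over cacti. Appendix C evaluates these sums and obtains (18).

The left sides of (18) are holomorphic on $\operatorname{Re}\eta>0$, and locally bounded uniformly in $M$. By Vitali's theorem they converge on this whole half-plane to holomorphic functions. The right sides are real analytic in $\eta>0$ by Proposition 4. So the two sides agree for all $\eta>0$. ∎

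*Proof of Theorem 1.* The second limit in (18) and Lemma 2, with $\varepsilon\to0$, give

$$\limsup_{M\to\infty} N^{-1}\,\mathbb E\operatorname{Re}\operatorname{tr}R\le1 .$$

Lemma 1 then gives $\limsup M^{-1}\mathbb E\|S-S_\eta\|_F^2\le20c\eta$.

Combine this with (7), Lemma 2 and the first limit in (18). Let $\varepsilon\to0$ and then $\eta\to0$. By Proposition 4 and (15),

$$
\mathbb E\,\Phi(S)\to\frac\pi2\big\langle\mu\,[\,2\sin\psi-(J_0+J_1)\cos\psi\,]\big\rangle=2\sin\psi-\pi I\cos\psi .
$$

Comparing with (8), every limit point of $\mathbb E\nu_M$ satisfies (17). Hence $\mathbb E\nu_M$ converges.

By (4) and McDiarmid's inequality, each value of the distribution function of $\nu_M$ deviates from its mean by more than $\delta$ with probability at most $2e^{-\delta^2M^2/(2N)}$. The Borel–Cantelli lemma completes the proof. ∎

*Remark.* Suppose $\langle\cdot\rangle$ is replaced by evaluation at the single value $\mu=2/\pi$. Then the problem reduces to

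$$
\psi=\chi+c\,\mathbb E\,\frac{\alpha^2\tan\chi}{1+\alpha^2\tan^2\chi},\qquad F_\nu=\tan\chi .
$$

This is the $S$-transform formula of [1], after the substitution $(1+z)/z=-e^{2i\chi}$. The isotropic model therefore amounts to giving all modes the same path length through the slab.

## 6. Properties of the limiting distribution

Throughout this section $\eta=\varepsilon=0$ and $0<\psi<\pi/2$.

### 6.1 Bounds on the current

We first show that $\rho=|\Delta|$ does not depend on $s$. By (14),

$$
\big(|\langle Q\rangle_\delta|^2\big)'=2\operatorname{Re}\big(iW\overline{\langle Q\rangle_\delta}\big)\,\langle J/\mu\rangle_\delta=O\big(\delta\log(1/\delta)\big).
$$

Here we used $\langle Q\rangle_\delta=\Delta+O(\delta)$ and the fact that $W\overline\Delta$ is real. Letting $\delta\to0$ proves the claim.

So $g=\frac{4c}\pi\,\mathbb E[\rho/(a^2+\rho^2)]$ is constant as well. The whole distribution of scattering strengths enters only through this one $\psi$-dependent number.

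Averaging (15) gives $\rho^2=1+\langle J_0\rangle^2$ and $\vartheta(1)=-\vartheta(0)=\psi-\arccos(1/\rho)$. Since $\vartheta$ is monotone and $J\ge0$, we obtain

$$
1\le\rho\le\sec\psi,\qquad\frac b\rho\le g\le\min\Big(b\rho,\frac{4c}\pi\Big),\qquad\operatorname{Re}\Delta\ge\sqrt{\rho^2-1}\ge I. \tag{19}
$$

**Lemma 7.** *The following inequalities hold:*

$$
I\ge2\psi\Big\langle\frac{\mu^2}{2\mu+g}\Big\rangle\ge\frac\psi{g+2}, \tag{20}
$$

$$
(g-2\psi)I\le\psi,\qquad(\pi+2g)\,I\cos\psi\le2\psi,\qquad g(\rho-1)\le2\psi I, \tag{21}
$$

$$
c\;\mathbb E\Big[\frac{\rho^2}{a^2+\rho^2}\Big]\Big(1-\frac1\rho\Big)^{3/2}\le1. \tag{22}
$$

*Proof.* Put $x=\varphi-\vartheta$, so that $|x|\le\chi<\pi/2$. By (14) and $\langle\mu J'\rangle=0$,

$$
\langle\mu\varphi J\rangle'=g\Big\langle\frac{\sin^2\chi\cos x+x\sin x}{\cos\chi}\Big\rangle\ge g\,\langle J\sin\chi\rangle .
$$

The inequality uses $x\sin x\ge\sin^2x\ge1-\cos x$. We have $\varphi_0=\chi_0-\psi$ and $\varphi_1=\psi-\chi_1$. Integrating the last display, and also the first equation of (14), gives

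$$
2\psi I\ge\big\langle\mu(\chi_0J_0+\chi_1J_1)\big\rangle+g\int_0^1\langle J\sin\chi\rangle\,ds, \tag{23}
$$

$$
2\psi=\chi_0+\chi_1+\frac g\mu\int_0^1\sin\chi\cos x\,ds. \tag{24}
$$

*Proof of (20).* Cauchy–Schwarz applied to (24) gives

$$
4\psi^2\le\Big(\frac2\mu+\frac g{\mu^2}\Big)\Big(\mu\chi_0^2+\mu\chi_1^2+g\int_0^1\sin^2\chi\,ds\Big).
$$

Divide by the first factor and average over $\mu$. By (23), the average of the second factor is at most $2\psi I$.

*Proof of (21).* Multiply (24) by $\mu^2$ and average. Using $\cos x\ge\cos\chi$ and then (23),

$$
\psi\ge g\int_0^1\langle\mu J(1-\sin^2\chi)\rangle\,ds\ge gI-2\psi I .
$$

For the second inequality, insert $\chi\ge\sin\chi\ge J\cos\psi$ into (23). Then use $\langle\mu J^2\rangle\ge\pi I^2/2$ and $\langle J^2\rangle\ge2I^2$, both of which follow from Cauchy–Schwarz. For the third, combine (23) with $\rho\le\langle\sec\chi\rangle\le1+\langle J\sin\chi\rangle$.

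*Proof of (22).* Integrate the imaginary part of $\mu Q'=iWJ$. By (15), this gives $g\int_0^1J\cos\vartheta\,ds\le2\mu$. We have $\cos\vartheta\ge\sqrt{1-\rho^{-2}}$ by (19), and $\langle J\rangle\ge\rho-1$. Averaging over $\mu$ gives

$$g(\rho-1)\sqrt{1-\rho^{-2}}\le4/\pi,$$

which implies (22). ∎

### 6.2 The error of the isotropic model

**Theorem 2.** *For every $c>0$ and every law of the scatterers,*

$$
\frac1{1+cB_2}<\int\tau\,d\nu\le\frac1{1+8cB_2/\pi^2}.
$$

*In particular, the isotropic law of [1] is never the limiting law. The ratio of the true mean to the isotropic mean lies in $(1,\pi^2/8)$.*

*Proof.* The mean is the limit of $F_\nu(\psi)/\psi$ as $\psi\to0$. In this limit $g\to b$, by (19). The second inequality in (21) gives the upper bound $1/(1+2b/\pi)$. Eq. (20) and the strict form of Jensen's inequality give

$$
\int\tau\,d\nu\ge\int_0^1\frac{d\xi}{1+b/(2\mu)}>\frac1{1+\pi b/4}=\frac1{1+cB_2},
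$$

where we used $\int_0^1d\xi/\mu=\pi/2$. ∎

The upper bound is the usual diffusion-theory formula; see [8, Eq. (14)].

### 6.3 Perfect transmission

**Theorem 3.**

*(i) For every $c>0$, the point $1$ lies in the support of $\nu$. Hence $\max_i\tau_i\to1$ almost surely.*

*(ii) $\nu(\{1\})=\max(1-c,0)$.*

*(iii) If $c>1$, then on a neighborhood of $1$ the measure $\nu$ is absolutely continuous, with density*

$$
f(\tau)=\frac{A(\tau)}{\tau\sqrt{1-\tau}},
$$

*where $A$ is real analytic at $1$ and $A(1)\ge\pi/(8+16c/\pi)$.*

*Proof.* (i) By (19) and (20), $I\ge\psi/(2+4c/\pi)$. If $1$ were outside the support, (3) would tend to zero as $\psi\to\pi/2$. This contradicts (17).

(iii) The left side of (22) tends to $c$ as $\rho\to\infty$. For $c>1$, therefore, $\rho$ is bounded uniformly in $\psi$. By (19) and (20), $\operatorname{Re}\Delta$ stays bounded away from zero as $\psi\to\pi/2$. By Lemma 3(a), a subsequence of the solutions converges to a fixed point at $\psi=\pi/2$, and this fixed point has $I>0$.

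Lemma 3(c) and the implicit function theorem give an analytic branch of fixed points through it. For $\psi<\pi/2$ the branch is the unique solution of (13). So $F_\nu$ extends analytically across $\pi/2$.

In the variable $\zeta=\cot\psi$, the transform is

$$
F_\nu=\frac12\int\Big(\frac1{\zeta+i\sqrt{1-\tau}}+\frac1{\zeta-i\sqrt{1-\tau}}\Big)\,\tau\,d\nu(\tau).
$$

This is holomorphic for $\operatorname{Re}\zeta>0$, and we have just continued it across $\zeta=0$. Stieltjes inversion shows that $\nu$ is absolutely continuous near $1$, with

$$
A(\tau)=\frac1\pi\operatorname{Re}F_\nu\Big|_{\zeta=i\sqrt{1-\tau}} .
$$

This expression is even and analytic in $\sqrt{1-\tau}$, so it is analytic in $\tau$. Finally $A(1)=I(\pi/2)/2$, and the bound on $I$ from (i) applies.

(ii) The case $c>1$ follows from (iii). Let $c\le1$. The reflection matrix has rank at most $N$, so $\nu(\{1\})\ge1-c$. For the reverse inequality, add independent uniformly placed scatterers until the ratio is $c'>1$. The new limit has no atom at $1$, so (4) gives $\nu(\{1\})\le c'-c$. Let $c'\downarrow1$. ∎

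The threshold depends only on the number of scatterers per mode. It does not depend on their strengths.

### 6.4 Universal aspects in deep media

**Theorem 4.** *If $cB_2\ge8$, then for every law of the scatterers and all $0<\psi<\pi/2$,*

$$
\frac{\pi\psi}{2(b+5)}\le F_\nu(\psi)\le\frac{\pi\psi}{2(b-5)},
\qquad
\frac\pi{4(b+5)}\le A(1)\le\frac\pi{4(b-5)}. \tag{25}
$$

*Consequently, as $b\to\infty$,*

$$
b\,\tau\,d\nu(\tau)\longrightarrow\frac\pi4\,\frac{d\tau}{\sqrt{1-\tau}}\quad\text{weakly on }[0,1]. \tag{26}
$$

*In particular, $cB_2\int\tau\,d\nu\to\pi^2/8$ and $\int\tau^2d\nu\big/\int\tau\,d\nu\to2/3$.*

*Proof.* Since $\mathbb E[\rho^2/(a^2+\rho^2)]\ge B_2$, Eq. (22) gives $\rho\le4/3$. Hence $g\ge3b/4\ge24/\pi$. By (20) and (21),

$$
g-\pi\le\frac\psi I\le g+2,\qquad\rho-1\le\frac{\pi^2}{2g(g-\pi)} .
$$

By (19),

$$
|g-b|\le b(\rho-1)\le\frac{2\pi^2}{3(g-\pi)}<\frac32 .
$$

So $|\psi/I-b|\le5$, which gives (25).

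The substitution $x=\sqrt{1-\tau}$ shows that

$$
\int_0^1\frac{\sin\psi\cos\psi}{1-\tau\sin^2\psi}\,\frac{d\tau}{\sqrt{1-\tau}}=2\psi .
$$

The measures on the left of (26) have bounded mass. By (25), each of their limit points has the same transform as the measure on the right. This proves (26). ∎

The isotropic model thus gives the correct universal ratio $2/3$, but its amplitude is too small by the factor $8/\pi^2$.

These results concern point scatterers in two dimensions; cylinders of finite radius are not treated. We obtain no rate of convergence in $M$. The limit $b\to\infty$ is taken after $M\to\infty$, so the localized regime is not covered.

## Appendix A. Proof of Lemma 2

Put $\delta_D=\operatorname{dist}(D/\lambda,\mathbb Z)$ and

$$
\Lambda=\frac1{kD}\sum_{|\mu_n|\le\varepsilon}\frac1{|\mu_n|}.
$$

Each of the four terms with $\xi_n$ nearest to $\pm1$ is $O((kD\delta_D)^{-1/2})$, which tends to zero by (A2). The other terms are bounded by the corresponding integral, by monotonicity. So $\Lambda\le C\varepsilon+o(1)$. Also, $\operatorname{rank}(V-V_\varepsilon)\le2kD\Lambda$.

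We now write $K-K_\varepsilon=Y_1+Y_2$, where $Y_1$ has small rank and $Y_2$ has small Frobenius norm.

**Diagonal entries.** We have $H_0^{(1)}(x)=\sqrt{2/(\pi x)}\,e^{i(x-\pi/4)}+O(x^{-3/2})$. Summation by parts gives $|\sum_{p\ge1}e^{ipkD}/\sqrt p\,|\le C\delta_D^{-1/2}$. Hence $\gamma_D\to0$. The diagonal entries of $K-K_\varepsilon$ therefore tend to $1-\langle1\rangle_\varepsilon=O(\varepsilon)$. We put them in $Y_2$.

**Modes with $|\mu_n|\le\varepsilon$.** For each such $n$, cut $[0,L]$ into $p_n=\lceil1/|\mu_n|\rceil$ equal cells. Consider the $n$-th term of (1), restricted to the rows in one cell. It has rank at most one on the columns in earlier cells, and rank at most one on the columns in later cells. Put all these entries in $Y_1$. Then

$$\operatorname{rank}Y_1\le2\sum_np_n\le4kD\Lambda .$$

Put the off-diagonal entries within a cell in $Y_2$. By (A1), the expected number of ordered pairs $j\ne l$ sharing a cell is at most $N^2/p_n\le N^2|\mu_n|$. Different values of $n$ are orthogonal after averaging over $x_j-x_l$. So these entries contribute at most $4N^2\Lambda/(kD)$ to $\mathbb E\|Y_2\|_F^2$.

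**Evanescent modes with $|\mu_n|>\varepsilon$.** Put their off-diagonal entries in $Y_2$. By (A1),

$$\sum_{j\ne l}\mathbb E\,e^{-2k|\mu_n||y_j-y_l|}\le \frac{N^2}{kL|\mu_n|}.$$

Their contribution to $\mathbb E\|Y_2\|_F^2$ is therefore at most

$$
\frac{4N^2}{(kD)^2\,kL}\sum_{|\xi_n|>1,\ |\mu_n|>\varepsilon}|\mu_n|^{-3}\le\frac{C_\varepsilon M}{kL}=o(M).
$$

Altogether, $\operatorname{rank}Y_1$, $\operatorname{rank}(V-V_\varepsilon)$ and $\mathbb E\|Y_2\|_F^2$ are each at most $(C\varepsilon+o(1))M$. Now use

$$
R-R_\varepsilon=-R(Y_1+Y_2)R_\varepsilon,
$$

$$
V^*RV-V_\varepsilon^*R_\varepsilon V_\varepsilon=V^*R(V-V_\varepsilon)+(V-V_\varepsilon)^*R_\varepsilon V_\varepsilon-V^*R(Y_1+Y_2)R_\varepsilon V_\varepsilon .
$$

The lemma follows from (5) and the norm bounds stated after (6). ∎

## Appendix B. Proof of Lemma 3

**(a)** Write $W=W_r+iW_i$, and put $z=\tan(u/2)$ and $\tilde z=\tan(v/2)$. Then

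$$
2\mu z'=W_i(1-z^2)-2W_rz, \tag{27}
$$

and $\tilde z$ obeys the same equation with $s$ reversed. Moreover,

$$
\operatorname{Re}Q=\frac{1-z\tilde z}{1+z\tilde z},\qquad\operatorname{Im}Q=\frac{z+\tilde z}{1+z\tilde z},\qquad J=\frac{\tilde z-z}{1+z\tilde z}.
$$

These formulas and (11) extend holomorphically when $\operatorname{Re}\Delta$, $\operatorname{Im}\Delta$ and $\psi$ receive small complex perturbations.

For real data and $|z|=1$, Eq. (27) gives $\mu(\log|z|)'=-W_r<0$. So there is $\gamma>0$ such that

$$\mu(\log|z|)'\le-\gamma\quad\text{whenever}\quad\big|\log|z|\big|\le\gamma,$$

for all data in a small complex neighborhood. Shrink the neighborhood so that $\log|z(0)|\le\gamma/8$. Then $\log|z|\le\gamma/8$ on $[0,1]$. Since $\mu\le1$, we also have $\log|z|\le-3\gamma/8$ for $s\ge1/2$. The mirror statements hold for $\tilde z$.

Hence $|z\tilde z|\le e^{-\gamma/4}$, uniformly in $s$ and $\mu$. This gives the uniform bounds, and it shows that the averages are holomorphic.

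For real data we have $|u|,|v|<\pi/2$, except at their initial points when $\psi=\pi/2$. So $\operatorname{Re}Q>0$. By (14), $|Q(s)-Q(s')|\le C\min(1,|s-s'|/\mu)$, which gives equicontinuity.

**(b)** Let $\kappa=\sup_s|\dot\Delta|/\operatorname{Re}\Delta$. The variation of $\Delta/(a^2+|\Delta|^2)$ is

$$\frac{a^2\dot\Delta-\Delta^2\overline{\dot\Delta}}{(a^2+|\Delta|^2)^2}.$$

Therefore $|\dot W|/W_r\le|\dot\Delta|/\operatorname{Re}\Delta\le\kappa$.

Put $U=\dot u/\cos u$. Linearizing (12) gives $\mu\cos u\;U'=\operatorname{Im}(\dot We^{-iu})-W_rU$. Since $\dot u(0)=0$,

$$
U(s)=\int_0^s\frac{\operatorname{Im}(\dot We^{-iu})}{W_r}(s')\;\partial_{s'}\exp\Big(-\int_{s'}^s\frac{W_r}{\mu\cos u}\Big)\,ds'. \tag{28}
$$

This also holds at $\psi=\pi/2$. In that case $U$ is bounded near $s=0$, and the exponential vanishes as $s'\to0$.

The weights in (28) are nonnegative and have total mass at most $1$. So $|\dot u|\le\kappa\cos u$, and likewise $|\dot v|\le\kappa\cos v$. From $Q=2/(e^{-iu}+e^{-iv})$ we get

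$$
\dot Q=\tfrac i2Q^2\big(e^{-iu}\dot u+e^{-iv}\dot v\big),\qquad\operatorname{Re}Q=\tfrac12|Q|^2(\cos u+\cos v). \tag{29}
$$

Hence $|\dot Q|\le\kappa\operatorname{Re}Q$.

If $\psi<\pi/2$, then $\cos u$ and $\cos v$ are bounded below, so the total mass in (28) is at most $1-e^{-C/\mu}$. Thus $|\dot Q|\le(1-e^{-C/\mu})\,\kappa\operatorname{Re}Q$. Since $\operatorname{Re}Q$ is bounded above and below, averaging over $\mu$ proves (b).

**(c)** The variations $\dot u$ and $\dot v$ are bounded by $\kappa$, and are Lipschitz in $s$ with constant $C\kappa/\mu$. So $D\mathcal T$ is compact, and it suffices to exclude a solution of $\dot\Delta=\langle\dot Q\rangle$ with $\kappa>0$.

Let $0<s<1$. Since $\langle\mu J\rangle>0$, we have $0<|v-u|<\pi$ for a set of $\mu$ of positive measure. For these $\mu$, the numbers $e^{-iu}$ and $e^{-iv}$ are not parallel, so (29) gives $|\dot Q|<\kappa\operatorname{Re}Q$. Hence $|\dot\Delta|<\kappa\operatorname{Re}\Delta$ on $(0,1)$.

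By (28) and its analogue for $v$, it follows that $|\dot u|<\kappa\cos u$ at $s=1$ and $|\dot v|<\kappa\cos v$ at $s=0$. So the strict inequality $|\dot\Delta|<\kappa\operatorname{Re}\Delta$ holds at both endpoints too. This contradicts the fact that the supremum $\kappa$ is attained. ∎

## Appendix C. Summation of the cactus series

Let $\eta$ be large, with $\psi$ and $\varepsilon$ fixed. Let $m(s)$ be the sum of all cactus terms in the expansion of a diagonal block of $\mathbf K^{-1}$, for a root scatterer at depth $s$, averaged over the root's parameter $a$. Then $\|m\|\le2/\eta$.

A rooted cactus walk is an ordered sequence of cycles through the root. Every other vertex of these cycles carries a rooted cactus walk of its own. Summing the resulting geometric series gives

$$
m=\mathbb E\Big(\eta+ia\sigma_3+\tfrac12\langle q_++q_-\rangle_\varepsilon\Big)^{-1}, \tag{30}
$$

where

$$
P=\frac{c\,m}{\pi\mu},\qquad G_d=(1+G_d^0P)^{-1}G_d^0,\qquad q_d(s)=E_d+(G_d-G_d^0)(s,s).
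$$

Here $G_d^0$ is regarded as an integral operator on $[0,1]$, and $P$ as a multiplication operator. The kernel $G_d-G_d^0$ is continuous.

Rooting the walk instead at the distinguished edge of (10) gives

$$
\lim_{M\to\infty}\mathbb E\,\Phi(S_{\eta,\varepsilon})=\sum_d\int_0^1d\xi\;1_{\mu>\varepsilon}\operatorname{tr}(\partial_\beta E_d\,\Theta_d),
\qquad
\Theta_d=\iint\big[P(1+G_d^0P)^{-1}\big](s,s')\,ds\,ds'. \tag{31}
$$

On the ball $\|m\|\le2/\eta$, the right side of (30) has Lipschitz constant $O(\eta^{-2})$. So (30) has only one solution in this ball, and it suffices to exhibit one.

**The solution of (30).** For a complex number $Y$, write

$$
[Y]=\begin{pmatrix}\operatorname{Re}Y&\operatorname{Im}Y\\-\operatorname{Im}Y&\operatorname{Re}Y\end{pmatrix}.
$$

Let $\Delta$ be the fixed point of $\mathcal T$, and take $m=\mathbb E(ia\sigma_3+[\Delta])^{-1}$. This has norm at most $1/\eta$.

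As a function of $s\ne s'$, each column $f$ of $G_d(s,s')$ satisfies $f'=-2d\sigma_3Pf$. Explicitly,

$$
f'=-\frac d{2\mu}\begin{pmatrix}W_r&-W_i\\-W_i&-W_r\end{pmatrix}f+(\text{scalar})\,f. \tag{32}
$$

Moreover, $f(0)$ lies in the range of $E_d-d\sigma_3$, and $f(1)$ lies in the range of $E_d+d\sigma_3$. Put

$$\hat e(u)=(\sin\tfrac u2,\ \cos\tfrac u2)^T .$$

For $d=+$ these two ranges are the lines $\hat e(-\psi)$ and $\hat e(\psi)^\perp$. For $d=-$ they are $\hat e(-\psi)^\perp$ and $\hat e(\psi)$.

Under (32), the ratio $f_1/f_2$ satisfies (27) when $d=+$, and the reversed equation when $d=-$. The matrix in (32) is real and symmetric, so changing the sign of $d$ exchanges the motion of a line with that of its orthogonal complement. The boundary lines are therefore carried to $\hat e(u)$ and $\hat e(v)^\perp$ for $d=+$, and to $\hat e(u)^\perp$ and $\hat e(v)$ for $d=-$.

The one-sided limits of $G_d$ on the diagonal are $q_d-d\sigma_3$ and $q_d+d\sigma_3$. Their ranges must lie in the lines carried from $s=0$ and from $s=1$, respectively. These lines are distinct, because $\cos\chi\neq0$. The two conditions therefore determine $q_d$, and substitution shows that

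$$
q_d=[Q]-dJ\sigma_1 .
$$

Thus $\eta+\frac12\langle q_++q_-\rangle_\varepsilon=[\Delta]$, and (30) holds. At $\psi=0$ we have $\Delta=\eta+\langle1\rangle_\varepsilon$, and the entry $m_{11}$ gives the second limit in (18).

**Evaluation of (31).** Put

$$p_0=(-\sinh\tfrac\beta2,\ \cosh\tfrac\beta2)^T,\qquad p_1=(\cosh\tfrac\beta2,\ -\sinh\tfrac\beta2)^T .$$

Then

$$
E_+-\sigma_3=2p_0p_0^T,\qquad E_++\sigma_3=2p_1p_1^T,\qquad\partial_\beta E_+=-p_0p_1^T-p_1p_0^T .
$$

Evaluating $G_+-G_+^0=-G_+^0P(1+G_+^0P)^{-1}G_+^0$ at $(0,0)$ and at $(1,1)$ gives

$$
q_+(0)=E_+-4(p_0^T\Theta_+p_1)\,p_0p_1^T,\qquad q_+(1)=E_+-4(p_1^T\Theta_+p_0)\,p_1p_0^T .
$$

In each identity, subtract the $(2,1)$ entry from the $(1,2)$ entry. This gives

$$2\operatorname{Im}Q_0=4p_0^T\Theta_+p_1,\qquad 2\operatorname{Im}Q_1=-4p_1^T\Theta_+p_0 .$$

Therefore $\operatorname{tr}(\partial_\beta E_+\Theta_+)=\frac12\operatorname{Im}(Q_1-Q_0)$.

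Transposition followed by conjugation with $\sigma_3$ fixes $P$ and exchanges $G_+^0$ with $G_-^0$. So the direction $d=-$ contributes the same amount, and (31) becomes the first limit in (18). ∎
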